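\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The best constant in Fuchs's inequality for the logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we determine the best constant in the inequality of Fuchs and Petrenko for the integral mean of a logarithmic derivative. If $f$ is a transcendental meromorphic function of finite lower order $\lambda$, then the mean of $|zf'/f|$ over $|z|=r$ is at most $(\pi\lambda+o(1))T(r,f)$ on an unbounded set of radii. Without any restriction on the growth of $f$, the corresponding bound is $(\pi+o(1))A(r,f)$, where $A(r,f)$ is the mean covering number. In both statements $\pi$ is best possible.
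\end{abstract}

\section{Introduction}

In this article, we study the size of the logarithmic derivative of a meromorphic function on large circles. Let $f$ be transcendental and meromorphic in $\C$. We use the standard notation $m(r,f)$, $N(r,f)$ and $T(r,f)=m(r,f)+N(r,f)$ of Nevanlinna theory. All the general facts that we need can be found in \cite[Chapter 1]{Hayman1964}. The characteristic $T(r,f)$ is non-decreasing, $T(r,f)/\log r\to\infty$, and the lower order of $f$ is
\begin{equation*}
    \lambda=\liminf_{r\to\infty}\frac{\log T(r,f)}{\log r}.
\end{equation*}
If $|f(0)|=1$, then Jensen's formula gives
\begin{equation}\label{eq:jensen}
    \frac1{2\pi}\int_0^{2\pi}\left|\log|f(re^{i\theta})|\right|d\theta+N(r,f)+N(r,1/f)=2T(r,f).
\end{equation}
The mean covering number
\begin{equation*}
    A(r,f)=\frac1\pi\iint_{|z|<r}\frac{|f'(z)|^2}{(1+|f(z)|^2)^2}\,dx\,dy
\end{equation*}
is related to the characteristic by the formula of Ahlfors and Shimizu,
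\begin{equation}\label{eq:ahlfors-shimizu}
    T(r,f)=\int_1^rA(t,f)\frac{dt}{t}+O(1)\qquad(r\geq1).
\end{equation}
We want to estimate
\begin{equation*}
    I(r,f):=\frac{r}{2\pi}\int_0^{2\pi}\left|\frac{f'(re^{i\theta})}{f(re^{i\theta})}\right|d\theta.
\end{equation*}
Thus $2\pi I(r,f)$ is the length of the curve $\theta\mapsto\log f(re^{i\theta})$. It is infinite whenever the circle meets a zero or a pole, so a bound can only hold for suitable radii.

In his work on deficient values, Fuchs \cite{Fuchs1958} proved an inequality of the form
\begin{equation}\label{eq:fuchs}
    \liminf_{r\to\infty}\frac{I(r,f)}{T(r,f)}\leq C(\lambda)
\end{equation}
for $\lambda<\infty$, and deduced that $\sum_a\delta(a,f)^{1/2}$ converges. His estimates were refined by Petrenko \cite{Petrenko1964} and by Ostrovskii and Kazakova; see the account in \cite{Weitsman1972}. A version for short arcs underlies Fuchs's proof of P\'olya's conjecture on gap series \cite{Fuchs1963}. The classical method, which starts from the differentiated Poisson--Jensen formula, gives $C(\lambda)=O(\lambda)$ for large $\lambda$. The functions $\exp(z^q)$ show that the coefficient of $\lambda$ cannot be smaller than $\pi$. As far as we know, the best coefficient has not been determined before, even for entire functions.

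Table \ref{tab:previous} places \eqref{eq:fuchs} among related inequalities. For the maximum modulus $M(r,f)$ the corresponding question was Paley's conjecture, which was settled by Govorov and Petrenko. For functions of infinite order it is customary to compare with $A(r,f)$ in place of $\lambda T(r,f)$.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & quotient & bound & growth \\
\hline
Hayman--Stewart \cite{HaymanStewart1954} (1954) & $\max_an(r,a)/A$ & $e$ & any \\
Fuchs \cite{Fuchs1958} (1958), Petrenko \cite{Petrenko1964} (1964) & $I/T$ & $C(\lambda)$ & $\lambda<\infty$ \\
Govorov \cite{Govorov1969}, Petrenko \cite{Petrenko1969} (1969) & $\log M/T$ & $\pi\lambda$ & $\frac12\leq\lambda<\infty$ \\
Bergweiler--Bock \cite{BergweilerBock1994} (1994) & $\log M/A$ & $\pi$ & infinite order \\
\hline
\end{tabular}
\caption{Earlier upper bounds for the lower limits of the listed quotients}
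\label{tab:previous}
\end{table}

We do not use the Poisson--Jensen formula for a disc. Instead, we write $|zf'/f|$ as an average of directional derivatives of $\log|f|$ in logarithmic coordinates, and we represent each of these derivatives by Green's formula in its own slit strip. The strip is chosen so that the boundary term involves no cancellation for $\exp(z^q)$. This is the principle behind M.~Riesz's proof of Bernstein's inequality \cite{Riesz1914}. What remains is a sum over the zeros and poles of $f$. The contribution of an individual zero or pole turns out to have the same weighted norm as the boundary term, in every direction. The two terms therefore combine by \eqref{eq:jensen} into a multiple of $T(r,f)$. Finally, we let the size of the strip vary with the radius, which treats finite and infinite order together.

\section{Results}

For $\beta\in\R$ we put
\begin{equation*}
    I_\beta(r,f):=\frac1{2\pi}\int_0^{2\pi}\left|\re\left(e^{i\beta}\frac{zf'(z)}{f(z)}\right)\right|d\theta,\qquad z=re^{i\theta}.
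\end{equation*}
On a circle without zeros and poles, $2\pi I_0$ and $2\pi I_{\pi/2}$ are the total variations of $\arg f$ and of $\log|f|$, respectively.

\begin{theorem}\label{thm:main}
    Let $f$ be a transcendental meromorphic function in $\C$ and let $\beta\in\R$. Then
    \begin{equation}\label{eq:main-A}
        \liminf_{r\to\infty}\frac{I(r,f)}{A(r,f)}\leq\pi\qquad\text{and}\qquad\liminf_{r\to\infty}\frac{I_\beta(r,f)}{A(r,f)}\leq2.
    \end{equation}
    If $f$ has finite lower order $\lambda$, then also
    \begin{equation}\label{eq:main-T}
        \liminf_{r\to\infty}\frac{I(r,f)}{T(r,f)}\leq\pi\lambda\qquad\text{and}\qquad\liminf_{r\to\infty}\frac{I_\beta(r,f)}{T(r,f)}\leq2\lambda.
    \end{equation}
    For every positive integer $q$, the function $\exp(z^q)$ gives equality in all four inequalities.
\end{theorem}

Thus $\pi$ is the best coefficient of $\lambda$ in \eqref{eq:fuchs}, and the least admissible $C(\lambda)$ equals $\pi\lambda$ for integral $\lambda$. For an individual non-integral $\lambda$ we do not find the least $C(\lambda)$ exactly. Remark \ref{rem:examples} shows that it lies between $\pi(\lambda-1)$ and $\pi\lambda$.

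Theorem \ref{thm:main} is deduced from the following inequality, which holds for every $R$.

\begin{theorem}\label{thm:means}
    There are absolute constants $C_0$ and $p_0\geq8$ with the following property. Let $0<R<\infty$, let $f$ be meromorphic in $|z|<R$ with $|f(0)|=1$, and let $p\geq p_0$. Then
    \begin{equation*}
        \int_0^RI(r,f)\left(\log\frac Rr\right)^p\frac{dr}{r}\leq\pi\left(1+C_0p^{-1/3}\right)p\int_0^RT(r,f)\left(\log\frac Rr\right)^{p-1}\frac{dr}{r}.
    \end{equation*}
    For every $\beta$, the same inequality holds with $I_\beta$ in place of $I$ and $2$ in place of $\pi$.
\end{theorem}

For entire functions the constant $\pi$ persists for higher derivatives. This gives a sharp lower bound for the growth of every solution of $f^{(k)}+Bf=0$. For comparisons, up to constants, between the growth of solutions and integrals of $|B|^{1/k}$, see \cite{CGHR2022}.

\begin{corollary}\label{cor:higher}
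    Let $k\geq1$.
    \begin{enumerate}
        \item[(a)] If $f$ is transcendental and entire, then the first inequalities in \eqref{eq:main-A} and \eqref{eq:main-T} remain true when $I(r,f)$ is replaced by
        \begin{equation*}
            I^{(k)}(r,f):=\frac r{2\pi}\int_0^{2\pi}\left|\frac{f^{(k)}(re^{i\theta})}{f(re^{i\theta})}\right|^{1/k}d\theta.
        \end{equation*}
        \item[(b)] If $B\not\equiv0$ is entire, then every solution $f\not\equiv0$ of $f^{(k)}+Bf=0$ satisfies
        \begin{equation*}
            \limsup_{r\to\infty}\frac{T(r,f)}{H(r)}\geq\frac1\pi,\qquad\text{where }H(r):=\frac1{2\pi}\int_0^r\int_0^{2\pi}|B(te^{i\theta})|^{1/k}\,d\theta\,dt.
        \end{equation*}
    \end{enumerate}
    Equality holds in both parts for $f(z)=e^z$ and $B=-1$.
\end{corollary}

\section{Proof of Theorem 1}

We work in the variable $\zeta=\log z=x+i\theta$ and denote plane Lebesgue measure by $dm$. For a real function $v$ we write
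\begin{equation*}
    \partial_\beta v:=\cos\beta\,\frac{\partial v}{\partial x}+\sin\beta\,\frac{\partial v}{\partial\theta}.
\end{equation*}
The integral of $|\cos|$ over an interval of length $\pi$ is $2$, and hence
\begin{equation}\label{eq:directions}
    |\nabla v|=\frac12\int_{-\pi/2}^{\pi/2}|\partial_\beta v|\,d\beta.
\end{equation}
For $u(\zeta)=\log|f(e^\zeta)|$ the Cauchy--Riemann equations give $u_x-iu_\theta=zf'/f$, so that
\begin{equation}\label{eq:gradient}
    |\nabla u|=\left|\frac{zf'(z)}{f(z)}\right|\qquad\text{and}\qquad\partial_\beta u=\re\left(e^{i\beta}\frac{zf'(z)}{f(z)}\right).
\end{equation}
The following lemma expresses a directional derivative in terms of the function and its Laplacian. It is the source of the sharp constants.

\begin{lemma}\label{lem:kernels}
    Let $|\beta|<\frac\pi2$. There are a real measure $L_\beta$ and a real function $K_\beta$ on $\C$ such that
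    \begin{equation}\label{eq:norms}
        \int e^{\re\zeta}\,d|L_\beta|(\zeta)\leq1,\qquad\int e^{\re\zeta}|K_\beta(\zeta)|\,dm(\zeta)=1,
    \end{equation}
    and such that every real $v\in C_c^\infty(\C)$ satisfies
    \begin{equation}\label{eq:representation}
        \partial_\beta v(0)=\int v\,dL_\beta+\int K_\beta\,\Delta v\,dm.
    \end{equation}
\end{lemma}

\begin{proof}
    Put $a=\cos\beta>0$ and define $\tau_0\in\R$ by $a\sinh\tau_0=-\sin\beta$. Then
    \begin{equation}\label{eq:tau0}
        a\cosh\tau_0=1.
    \end{equation}
    Let $S=\{s=\sigma+i\tau:|\sigma|<\frac\pi2\}$ and $s_0=i\tau_0$. The function $a(1+\sin s)$ maps $S$ conformally onto the plane slit along $(-\infty,0]$ and $[2a,\infty)$, and it sends $s_0$ to $e^{-i\beta}$. Hence, with the principal branch of the logarithm,
    \begin{equation*}
        \Phi(s):=i\beta+\log\big(a(1+\sin s)\big)
    \end{equation*}
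    maps $S$ conformally onto the slit strip
    \begin{equation*}
        \Omega=\{|\im\zeta-\beta|<\pi\}\setminus\{x+i\beta:x\geq\log2a\}.
    \end{equation*}
    Since $\Phi'(s)=\cos s/(1+\sin s)$, equation \eqref{eq:tau0} gives
    \begin{equation}\label{eq:base-point}
        \Phi(s_0)=0\qquad\text{and}\qquad\Phi'(s_0)=e^{i\beta}.
    \end{equation}
    From $|1+\sin s|=\cosh\tau+\sin\sigma$ and $|\cos s|^2=\cosh^2\tau-\sin^2\sigma$ we obtain
    \begin{equation}\label{eq:weights}
        e^{\re\Phi(s)}=a(\cosh\tau+\sin\sigma),\qquad e^{\re\Phi(s)}|\Phi'(s)|^2=a(\cosh\tau-\sin\sigma).
    \end{equation}

    Now let $V=v\circ\Phi$. The map $\Phi$ continues analytically across every point of $\partial S$ except $-\frac\pi2$. By \eqref{eq:weights}, we have $|\re\Phi(s)|\to\infty$ as $s\to-\frac\pi2$ and as $|\tau|\to\infty$. Because $v$ has compact support, $V$ is smooth on $\overline S$ and vanishes for large $|\tau|$. Write $t=\tau-\tau_0$ and consider
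    \begin{equation*}
        \Gamma(s):=\frac1{2\pi}\re\cot(s-s_0)=\frac1{2\pi}\,\frac{\sin2\sigma}{\cosh2t-\cos2\sigma}.
    \end{equation*}
    This function is harmonic on $\overline S\setminus\{s_0\}$, and $\Gamma(s)-\frac1{2\pi}\re\frac1{s-s_0}$ is harmonic near $s_0$. On the lines $\sigma=\pm\frac\pi2$ it vanishes and has outer normal derivative $\mp1/(2\pi\cosh^2t)$.

    We apply Green's identity
    \begin{equation*}
        \int\Gamma\,\Delta V\,dm=\oint\left(\Gamma\frac{\partial V}{\partial n}-V\frac{\partial\Gamma}{\partial n}\right)|ds|
    \end{equation*}
    in $S$ with a small disc about $s_0$ removed. As the disc shrinks, each of the two terms on its boundary contributes $-\frac12V_\sigma(s_0)$ in the limit. Therefore,
    \begin{equation}\label{eq:green}
        V_\sigma(s_0)=\frac1{2\pi}\int_{\R}\frac{V(\frac\pi2+i\tau)-V(-\frac\pi2+i\tau)}{\cosh^2(\tau-\tau_0)}\,d\tau-\int_S\Gamma\,\Delta V\,dm.
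    \end{equation}
    By \eqref{eq:base-point}, the left side is $\partial_\beta v(0)$. Let $L_\beta$ be the image under $\Phi$ of the signed measure on $\partial S$ that appears in \eqref{eq:green}. Let $K_\beta=-\Gamma\circ\Phi^{-1}$ on $\Omega$ and $K_\beta=0$ elsewhere. Since $\Delta V=|\Phi'|^2(\Delta v)\circ\Phi$, equation \eqref{eq:green} becomes \eqref{eq:representation}.

    It remains to compute the two weighted norms. We use the identity $\cosh\tau=\cosh\tau_0\cosh t+\sinh\tau_0\sinh t$, whose second term is odd in $t$ and drops out of both integrals. The first identity in \eqref{eq:weights} and equation \eqref{eq:tau0} give
    \begin{equation*}
        \begin{split}
            \int e^{\re\zeta}\,d|L_\beta|&\leq\frac1{2\pi}\int_{\R}\frac{a(\cosh\tau+1)+a(\cosh\tau-1)}{\cosh^2(\tau-\tau_0)}\,d\tau\\
            &=\frac{a\cosh\tau_0}{\pi}\int_{\R}\frac{dt}{\cosh t}=1.
        \end{split}
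    \end{equation*}
    The function $|\Gamma|$ is even in $\sigma$ and in $t$. Hence the second identity in \eqref{eq:weights} gives
    \begin{equation*}
        \int e^{\re\zeta}|K_\beta|\,dm=\int_S|\Gamma|\,a(\cosh\tau-\sin\sigma)\,dm=\int_S|\Gamma|\cosh t\,dm.
    \end{equation*}
    For $t\neq0$ we have
    \begin{equation*}
        \int_{-\pi/2}^{\pi/2}|\Gamma|\,d\sigma=\frac1{2\pi}\log\frac{\cosh2t+1}{\cosh2t-1}=\frac1\pi\log\coth|t|.
    \end{equation*}
    An integration by parts now yields
    \begin{equation*}
        \int_S|\Gamma|\cosh t\,dm=\frac2\pi\int_0^\infty\cosh t\,\log\coth t\,dt=\frac2\pi\int_0^\infty\frac{dt}{\cosh t}=1.\qedhere
    \end{equation*}
\end{proof}

\begin{remark}
    The measure $L_\beta$ is positive on the slit and negative on the two outer edges of $\Omega$. These lie on the lines where the harmonic function $e^x\cos(\theta-\beta)$ equals $e^x$ and $-e^x$, respectively. This is why nothing is lost for $\exp(z^q)$.
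\end{remark}

Next, we pass from the exponential weight in \eqref{eq:norms} to a weight that vanishes beyond a given circle. Fix $X\in\R$. For a function $g$ of period $2\pi i$ and for $\alpha>0$, put
\begin{equation*}
    \langle g\rangle(x):=\frac1{2\pi}\int_0^{2\pi}|g(x+i\theta)|\,d\theta,\qquad[g]_\alpha:=\int_{-\infty}^X\langle g\rangle(x)(X-x)^\alpha\,dx.
\end{equation*}
In the next proposition and its proof, all implied constants are absolute.

\begin{proposition}\label{prop:smooth}
    Let $u$ be real, smooth and of period $2\pi i$ in a neighbourhood of the half-plane $\re\zeta\leq X$. Suppose that $u$, $\nabla u$ and $\Delta u$ are bounded there by a constant multiple of $e^{\re\zeta}$, and put
    \begin{equation*}
        E:=p\,[u]_{p-1}+\frac1p\,[\Delta u]_{p+1}.
    \end{equation*}
    If $p$ exceeds an absolute constant, then
    \begin{equation*}
        [\nabla u]_p\leq\frac\pi2\left(1+O(p^{-1/3})\right)E\qquad\text{and}\qquad[\partial_\beta u]_p\leq\left(1+O(p^{-1/3})\right)E
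    \end{equation*}
    for all $\beta\in\R$.
\end{proposition}

\begin{proof}
    Let $p\geq8$, $M=p^{1/3}$ and $|\beta|<\frac\pi2$. Fix a smooth function $\chi$ with $0\leq\chi\leq1$ that is supported in the unit disc and equals $1$ near $0$. If $v$ is smooth in a neighbourhood of $D=\{|\zeta|\leq M\}$, we may apply \eqref{eq:representation} to $\chi(\zeta/M)v(\zeta)$. The first and second derivatives of $\chi(\zeta/M)$ are $O(1/M)$. Thus, with an absolute constant $c$,
    \begin{equation}\label{eq:local}
        |\partial_\beta v(0)|\leq\int_D|v|\,d|L_\beta|+\int_D|K_\beta|\left(|\Delta v|+\frac cM|\nabla v|+\frac cM|v|\right)dm.
    \end{equation}
    For $x<X$ and $\theta\in\R$ we take
    \begin{equation*}
        v(\zeta)=u(x+i\theta+h\zeta),\qquad\text{where }h=\frac{X-x}{p}.
    \end{equation*}
    This is admissible because $M<p$. We divide \eqref{eq:local} by $h$ and average over $\theta$. With $\xi=\re\zeta$, this gives
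    \begin{equation}\label{eq:circle}
        \begin{split}
            \langle\partial_\beta u\rangle(x)\leq{}&\int_D\frac1h\langle u\rangle(x+h\xi)\,d|L_\beta|(\zeta)\\
            &+\int_D|K_\beta(\zeta)|\left(h\langle\Delta u\rangle+\frac cM\langle\nabla u\rangle+\frac c{Mh}\langle u\rangle\right)(x+h\xi)\,dm(\zeta).
        \end{split}
    \end{equation}
    For fixed $\xi$, the substitution $y=x+h\xi$ satisfies $X-y=(X-x)(1-\xi/p)$. Hence, for $j\in\{-1,0,1\}$ and $|\xi|\leq M$,
    \begin{equation*}
        \begin{split}
            \int_{-\infty}^Xh^j\langle g\rangle(x+h\xi)(X-x)^p\,dx&=p^{-j}\left(1-\frac\xi p\right)^{-(p+j+1)}[g]_{p+j}\\
            &=\left(1+O(p^{-1/3})\right)e^\xi\,p^{-j}[g]_{p+j}.
        \end{split}
    \end{equation*}
    In the last step we used $\xi^2/p\leq p^{-1/3}$. We multiply \eqref{eq:circle} by $(X-x)^p$, integrate over $x$ and interchange the integrals, whose integrands are non-negative. The factor $e^\xi$ is exactly the weight in \eqref{eq:norms}, and so
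    \begin{equation}\label{eq:before-absorption}
        [\partial_\beta u]_p\leq\left(1+O(p^{-1/3})\right)E+O(p^{-1/3})[\nabla u]_p,
    \end{equation}
    uniformly in $\beta$. Integrating over $\beta$ and using \eqref{eq:directions}, we find that
    \begin{equation*}
        [\nabla u]_p\leq\frac\pi2\left(1+O(p^{-1/3})\right)E+O(p^{-1/3})[\nabla u]_p.
    \end{equation*}
    Since $[\nabla u]_p$ is finite, the last term can be moved to the left side when $p$ is large. This proves the first estimate. Inserting it in \eqref{eq:before-absorption} proves the second for $|\beta|<\frac\pi2$. The remaining $\beta$ follow by continuity and from $\partial_{\beta+\pi}=-\partial_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:means}]
    By monotone convergence in $R$, we may assume that $f$ is meromorphic in a neighbourhood of $|z|\leq R$. Put $X=\log R$ and $u(\zeta)=\log|f(e^\zeta)|$. Both $u$ and its distributional gradient are locally integrable. The distribution $\Delta u$ consists of a mass $2\pi$ at each logarithm of a zero and a mass $-2\pi$ at each logarithm of a pole, counted with multiplicity. Because $|f(0)|=1$, the function $u$ is harmonic for large negative $x$, and there $u$ and $\nabla u$ are $O(e^x)$.

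    Let $u_\varepsilon$ be the convolution of $u$ with a smooth probability density supported in $|\zeta|\leq\varepsilon$. For small $\varepsilon$, Proposition \ref{prop:smooth} applies to $u_\varepsilon$. With $Y=X+\varepsilon$ we have
    \begin{equation*}
        [u_\varepsilon]_{p-1}\leq\int_{-\infty}^Y\langle u\rangle(x)(Y-x)^{p-1}\,dx.
    \end{equation*}
    If $b$ runs over the zeros and poles of $f$ in $|z|<e^Y$, then likewise
    \begin{equation*}
        \begin{split}
            [\Delta u_\varepsilon]_{p+1}&\leq\sum_b(Y-\log|b|)^{p+1}\\
            &=p(p+1)\int_{-\infty}^Y\big(N(e^x,f)+N(e^x,1/f)\big)(Y-x)^{p-1}\,dx.
        \end{split}
    \end{equation*}
    Here we used that $b$ contributes $\max\{x-\log|b|,0\}$ to the counting functions. By \eqref{eq:jensen}, the quantity $E$ belonging to $u_\varepsilon$ therefore satisfies
    \begin{equation*}
        E\leq2(p+1)\int_{-\infty}^YT(e^x,f)(Y-x)^{p-1}\,dx.
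    \end{equation*}
    As $\varepsilon\to0$, we have $\nabla u_\varepsilon\to\nabla u$ away from the logarithms of the zeros and poles. Moreover, $\langle\nabla u\rangle(x)=I(e^x,f)$ and $\langle\partial_\beta u\rangle(x)=I_\beta(e^x,f)$ by \eqref{eq:gradient}. The theorem follows from Proposition \ref{prop:smooth} and Fatou's lemma.
\end{proof}

Now let $f$ be transcendental and meromorphic in $\C$, and fix $p\geq p_0$. From here on $X\to\infty$, and implied constants may depend on $f$ and $p$. Define
\begin{equation*}
    F(X):=\int_0^XT(e^x,f)(X-x)^p\,dx,
\end{equation*}
so that
\begin{equation*}
    F'(X)=p\int_0^XT(e^x,f)(X-x)^{p-1}\,dx\geq T(e^{X/2},f)\left(\frac X2\right)^p.
\end{equation*}
Since $T(r,f)/\log r\to\infty$, it follows that
\begin{equation}\label{eq:F-large}
    X^{p+1}=o(F'(X)).
\end{equation}
The next lemma converts bounds in terms of $F'$ into bounds for lower limits.

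\begin{lemma}\label{lem:radii}
    Let $\kappa>0$ and let $J:[1,\infty)\to[0,\infty]$ be measurable with
    \begin{equation}\label{eq:J-hypothesis}
        \int_0^XJ(e^x)(X-x)^p\,dx\leq(\kappa+o(1))F'(X).
    \end{equation}
    Then $\liminf_{r\to\infty}J(r)/A(r,f)\leq\kappa$. If $f$ has finite lower order $\lambda$, then also $\liminf_{r\to\infty}J(r)/T(r,f)\leq\kappa\lambda$.
\end{lemma}

\begin{proof}
    Suppose that $c>0$ and $J(r)\geq cA(r,f)$ for all large $r$. An integration by parts and \eqref{eq:ahlfors-shimizu} show that the left side of \eqref{eq:J-hypothesis} is at least
    \begin{equation*}
        c\int_0^XA(e^x,f)(X-x)^p\,dx-O(X^p)=cF'(X)+O(X^p).
    \end{equation*}
    By \eqref{eq:F-large} we obtain $c\leq\kappa$, which is the first claim.

    Suppose next that $c>0$ and $J(r)\geq cT(r,f)$ for all large $r$. Then the left side of \eqref{eq:J-hypothesis} is at least $cF(X)-O(X^p)$. By \eqref{eq:F-large} we obtain $F'(X)/F(X)\geq c/\kappa-o(1)$, and hence
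    \begin{equation*}
        \log F(X)\geq\left(\frac c\kappa-o(1)\right)X.
    \end{equation*}
    On the other hand, $F(X)\leq X^{p+1}T(e^X,f)$. Thus $\lambda\geq c/\kappa$, which is the second claim.
\end{proof}

To apply the lemma, write $f(z)=c_0z^\nu f_0(z)$ with $c_0\neq0$, an integer $\nu$ and $f_0(0)=1$. Then $I(r,f)\leq I(r,f_0)+|\nu|$, and the same holds for $I_\beta$. Furthermore, $T(e^x,f_0)\leq T(e^x,f)+O(1+x)$ for $x\geq0$, while $T(e^x,f_0)=O(e^x)$ for $x\leq0$. We apply Theorem \ref{thm:means} to $f_0$ with $R=e^X$. The error terms just listed contribute $O(X^{p+1})$ in total, which is negligible by \eqref{eq:F-large}. With $\kappa_p=\pi(1+C_0p^{-1/3})$ we arrive at
\begin{equation}\label{eq:I-means}
    \int_0^XI(e^x,f)(X-x)^p\,dx\leq(\kappa_p+o(1))F'(X).
\end{equation}
The same estimate holds for $I_\beta$ with $2\kappa_p/\pi$ in place of $\kappa_p$. We apply Lemma \ref{lem:radii} and then let $p\to\infty$. This proves \eqref{eq:main-A} and \eqref{eq:main-T}.

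Finally, let $f(z)=\exp(z^q)$. Then $\lambda=q$ and
\begin{equation*}
    T(r,f)=\frac{r^q}{\pi},\qquad I(r,f)=qr^q,\qquad I_\beta(r,f)=\frac{2qr^q}{\pi}.
\end{equation*}
Since $A(r,f)$ is non-decreasing, \eqref{eq:ahlfors-shimizu} gives
\begin{equation*}
    \delta A(r,f)\leq T(e^\delta r,f)-T(r,f)+O(1)
\end{equation*}
for every $\delta>0$. Hence $A(r,f)\leq(1+o(1))qr^q/\pi$. All four inequalities are therefore equalities, and the proof of Theorem \ref{thm:main} is complete.\qed

\begin{remark}\label{rem:examples}
    The constant $\pi$ cannot be lowered for functions of infinite order either. For $f(z)=\exp(e^z)$ we have $T(r,f)\sim e^r/\sqrt{2\pi^3r}$ \cite[Chapter 1]{Hayman1964}, and
    \begin{equation*}
        I(r,f)=\frac r{2\pi}\int_0^{2\pi}e^{r\cos\theta}\,d\theta\sim\frac{re^r}{\sqrt{2\pi r}}\sim\pi r\,T(r,f).
    \end{equation*}
    Applying \eqref{eq:ahlfors-shimizu} on $[r,r+\delta]$ and letting $\delta\to0$ gives $A(r,f)\leq(1+o(1))rT(r,f)$. So the first inequality in \eqref{eq:main-A} is again an equality.

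    For non-integral $\lambda>0$, let $f$ be Lindel\"of's canonical product of genus $q=\lfloor\lambda\rfloor$ with zeros $-n^{1/\lambda}$. It is classical \cite[Chapter 2]{GoldbergOstrovskii2008} that $f$ has lower order $\lambda$, that $\log f(z)\sim\pi z^\lambda/\sin\pi\lambda$ uniformly in every sector $|\arg z|\leq\pi-\delta$, and that
    \begin{equation*}
        T(r,f)\leq(1+o(1))\frac{(q+1)r^\lambda}{\lambda|\sin\pi\lambda|}.
    \end{equation*}
    By Cauchy's estimates the asymptotic formula may be differentiated, which gives $I(r,f)\geq(1-o(1))\pi\lambda r^\lambda/|\sin\pi\lambda|$. The least admissible constant in \eqref{eq:fuchs} thus satisfies
    \begin{equation*}
        \pi(\lambda-1)<\frac{\pi\lambda^2}{\lfloor\lambda\rfloor+1}\leq C(\lambda)\leq\pi\lambda.
    \end{equation*}
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:higher}]
    Let $f$ be transcendental and entire, and let $F_j$ be the function $F$ formed with $f^{(j)}$ in place of $f$. For $r\geq1$ and $\eta>0$, the concavity of the logarithm gives
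    \begin{equation*}
        T(r,f')-T(r,f)\leq m(r,f'/f)\leq\log(1+I(r,f))\leq\eta I(r,f)+\log^+\frac1\eta.
    \end{equation*}
    We take $r=e^x$ and $\eta=\varepsilon(X-x)$, multiply by $p(X-x)^{p-1}$ and integrate over $0<x<X$. By \eqref{eq:I-means},
    \begin{equation*}
        F_1'(X)\leq F_0'(X)+\varepsilon p(\kappa_p+o(1))F_0'(X)+O_\varepsilon(1).
    \end{equation*}
    Since $\varepsilon>0$ is arbitrary, $F_1'\leq(1+o(1))F_0'$. By induction, $F_j'\leq(1+o(1))F_0'$ for every $j$. The inequality between the geometric and arithmetic means gives
    \begin{equation*}
        I^{(k)}(r,f)\leq\frac1k\sum_{j=0}^{k-1}I(r,f^{(j)}).
    \end{equation*}
    Applying \eqref{eq:I-means} to each $f^{(j)}$, we conclude that
    \begin{equation}\label{eq:higher-means}
        \int_0^XI^{(k)}(e^x,f)(X-x)^p\,dx\leq(\kappa_p+o(1))F'(X).
    \end{equation}
    Part (a) follows from Lemma \ref{lem:radii} on letting $p\to\infty$.

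    In part (b), the solution $f$ is entire. It is not a polynomial, since otherwise the entire function $B=-f^{(k)}/f$ would tend to $0$ at infinity and vanish identically. Also, $rH'(r)=I^{(k)}(r,f)$. Suppose that $T(r,f)\leq cH(r)$ for all large $r$. An integration by parts, \eqref{eq:higher-means} and \eqref{eq:F-large} give
    \begin{equation*}
        F'(X)\leq c\int_0^XI^{(k)}(e^x,f)(X-x)^p\,dx+O(X^p)\leq(c\kappa_p+o(1))F'(X).
    \end{equation*}
    Hence $c\geq1/\kappa_p$ for all large $p$, and so $c\geq1/\pi$. For $f(z)=e^z$ we have $I^{(k)}(r,f)=H(r)=r$ and $T(r,f)=r/\pi$, which gives the cases of equality.
\end{proof}

\begin{remark}
    Gol'dberg and Grinshtein \cite{GoldbergGrinshtein1976} proved a form of the lemma on the logarithmic derivative with an explicit additive constant. Since $m(r,zf'/f)\leq\log(1+I(r,f))$, Theorem \ref{thm:main} gives the best additive constant when one only asks for an unbounded set of radii. Namely, every transcendental meromorphic function satisfies
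    \begin{equation*}
        \liminf_{r\to\infty}\big(m(r,zf'/f)-\log A(r,f)\big)\leq\log\pi,
    \end{equation*}
    with equality for $\exp(z^q)$.
\end{remark}

\end{document}
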